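\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\oP}{\mathbb P}
\newcommand{\PR}{\oR[x]}
\newcommand{\VC}{V_\oC}
\newcommand{\VR}{V_\oR}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
{\Large\bf Semidefinite computation of real radical ideals\\ at the Macaulay bound}
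\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lasserre, Laurent and Rostalski showed that a moment relaxation of sufficiently high order computes the real radical of an ideal with finitely many real zeros. We determine the exact worst-case order when the complex variety is finite. For generators of degrees $\delta_1\ge\delta_2\ge\cdots$ in $n\ge2$ variables, with $\delta_2\ge2$, it is $1+\sum_{j\le n}(\delta_j-1)$ if $\delta_1,\ldots,\delta_n$ are even, and one more otherwise. Multiple roots and arbitrary zeros at infinity are allowed. For such systems, Real Nullstellensatz certificates may need degree exponential in $n$. When the complex variety has dimension one, order $3n\delta_1+1$ suffices. For an arbitrary ideal, every polynomial $p$ in its radical lies in the kernel of the moment matrix from order $\deg p+n(\delta_1-1)+1$ on.

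\medskip\noindent{\bf AMS:} 14P05 13P10 14F18 90C22
\end{abstract}

\section{Introduction}

Let $I\subseteq\PR=\oR[x_1,\ldots,x_n]$ be generated by polynomials $h_1,\ldots,h_m$ of degrees $\delta_1\ge\cdots\ge\delta_m\ge1$. We write $\VC(I)$ and $\VR(I)$ for its complex and real zero sets, $I(\VR(I))$ for its real radical, and $\PR_k$ for the polynomials of degree at most $k$. A sequence $y=(y_\alpha)_{|\alpha|\le2t}$ defines a linear form $L_y:x^\alpha\mapsto y_\alpha$ and moment matrices $M_s(y)=(y_{\alpha+\beta})_{|\alpha|,|\beta|\le s}$ for $s\le t$. Their kernels are viewed as spaces of polynomials. With $d_j:=\lceil\delta_j/2\rceil$ and $d:=d_1$, the relaxation of order $t\ge d$ is
$$K_t:=\{y\mid y_0=1,\ M_t(y)\succeq0,\ L_y(h_j\PR_{2t-2d_j})=0\ (j=1,\ldots,m)\}.$$

Let $y\in K_t$ maximize $\rank M_t(y)$. Lasserre, Laurent and Rostalski \cite[Prop.~4.4]{LLR} proved that $\Ker M_s(y)$ generates $I(\VR(I))$ whenever
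\begin{equation}\label{flat}
\rank M_s(y)=\rank M_{s-1}(y)
\end{equation}
and $2d\le s\le t$. They also proved that their algorithm terminates: if $\VR(I)$ is finite and $t$ is large, then $K_t$ is empty or (\ref{flat}) holds for such an $s$ \cite[Prop.~4.6]{LLR}. This paper asks how large $t$ has to be.

\medskip\noindent{\bf\em Motivation.}
The matrix $M_t(y)$ has $\binom{n+t}{n}$ rows, so the order governs the cost of the method. The proof in \cite{LLR} takes $t$ larger than the degree of certain Real Nullstellensatz certificates. That degree can be about $\delta_1^n$, even when $\VC(I)$ is empty (Example~\ref{exMP}). No bound on certificates can therefore guarantee fewer than $\delta_1^{\Omega(n^2)}$ rows, although a finite complex variety has at most $\delta_1^n$ points.

\medskip\noindent{\bf\em Related literature.}
To our knowledge, the best published general bound for the Real Nullstellensatz is the tower of five exponentials of Lombardi, Perrucci and Roy \cite{LPR}. Much smaller orders are known for finite complex varieties under further hypotheses. Laurent \cite{Lau} and Baldi, Krick and Mourrain \cite{BKM} work with a Gr\"obner or graded basis of the ideal. The closest result is that of Hua and Qu \cite{HQ}. It is a bound of Macaulay type for sum of squares relaxations, which assumes that there are no solutions at infinity and imposes a nonsingularity condition. The recent bounds of Huang \cite{Hu} involve coefficient norms and \L ojasiewicz constants. The method of \cite{LLR} has been adapted to sparse systems in \cite{BB}, and to infinite real varieties in \cite{MWZ,BM}.

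\medskip\noindent{\bf\em Our contribution.}
We keep the relaxation and the generators unchanged. Set
$$\sigma_r:=\sum_{j\le\min(r,m)}\delta_j,\qquad \sigma:=\sigma_n,\qquad \rho:=\sum_{j\le\min(n,m)}(\delta_j-1).$$
Thus $\rho+1$ is the classical Macaulay bound.

\begin{theorem}\label{thmA}
Assume that $\VC(I)$ is finite.
\begin{description}
\item[(i)] If $t\ge\rho+1$, every $y\in K_t$ agrees in degrees at most $2t-1$ with the moments of a probability measure on $\VR(I)$. In particular, $K_t=\emptyset$ if $\VR(I)=\emptyset$.
\item[(ii)] Let $\VR(I)\ne\emptyset$, $n\ge2$ and $\delta_2\ge2$. Put
$$t^*:=\begin{cases}\rho+1&\text{if $\delta_1,\ldots,\delta_n$ are all even,}\\ \rho+2&\text{otherwise.}\end{cases}$$
If $t\ge t^*$, every $y\in K_t$ satisfies (\ref{flat}) for some $2d\le s\le t$.
\item[(iii)] For all such degrees $\delta_1,\ldots,\delta_n$, there is a system for which no maximum rank element of $K_t$ with $t<t^*$ satisfies (\ref{flat}) for any $s$.
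\end{description}
\end{theorem}

At order $t^*$ the moment matrix has at most $\binom{n\delta_1+2}{n}\le(e(\delta_1+1))^n$ rows. Our second result applies to ideals of any dimension.

\begin{theorem}\label{thmB}
Let $0\ne p\in I(\VR(I))$, and assume one of the following:
\begin{description}
\item[(i)] $p\in\sqrt I$ and $t\ge\deg p+\rho+1$;
\item[(ii)] $\{z\in\VC(I)\mid p(z)\ne0\}$ has dimension at most one and $t\ge\deg p+2\sigma$.
\end{description}
Then, for every $y\in K_t$, we have $L_y(pq)=0$ whenever $\deg(pq)\le2t-1$. In particular, $p\in\Ker M_t(y)$.
\end{theorem}

\begin{corollary}\label{corC}
Assume that $\VR(I)$ is finite and $\dim\VC(I)\le1$. If $t\ge3\sigma+1$, every $y\in K_t$ satisfies (\ref{flat}) with $s=\sigma+1\ge2d$. If $\VR(I)=\emptyset$, then $K_t=\emptyset$ for $t\ge2\sigma$.
\end{corollary}

We do not obtain a termination bound when $\dim\VC(I)\ge2$; see Section~\ref{secconc}.

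\medskip\noindent{\bf\em Further discussion.}
Positive semidefiniteness allows one deduction to be repeated any number of times at a fixed order: if $L_y(q^2)=0$, then $L_y$ vanishes on $q\PR_t$. We repeat it along a chain of ideals, all generated in low degree modulo the equations. The chain may be very long, but its length does not affect $t$.

The chain consists of multiplier ideals. Lemma~\ref{lemdiv} is a weighted form of Skoda's division theorem, and its proof follows Ein and Lazarsfeld \cite{EL}. The inclusion (\ref{jump}) comes from \cite{ELSV}. Section~\ref{seccurves} uses the Kawamata--Shokurov tie-breaking device and a theorem of Witt \cite{Wi}. Interpolation bounds of Macaulay type are known \cite{CP}, as are degree bounds for sums of squares on curves \cite{BSV}. What we add is the generation statement of Proposition~\ref{propgen} and the use of such chains inside a moment matrix of fixed order.

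The next example shows the gap between certificates and moment relaxations. The system is due to Masser and Philippon (see \cite{Br}); a similar real lower bound appears in \cite{GV}.

\begin{example}\label{exMP}
For $n,\delta\ge2$, let $h_1=x_1^\delta$, $h_j=x_{j-1}-x_j^\delta$ $(1<j<n)$ and $h_n=1-x_{n-1}x_n^{\delta-1}$. Then $\VC(I)=\emptyset$, so $K_t=\emptyset$ for $t=n(\delta-1)+1$. Now suppose that $1+\sum_iq_i^2=\sum_ju_jh_j$. On the real curve $x_n=1/\tau$, $x_j=\tau^{(\delta-1)\delta^{n-1-j}}$ $(j<n)$, this gives $u_1\tau^{(\delta-1)\delta^{n-1}}\ge1$. Letting $\tau\to0^+$, we get $\deg u_1\ge(\delta-1)\delta^{n-1}$.
\end{example}

\noindent{\bf\em Contents of the paper.}
Section~\ref{secideal} constructs the chain of ideals. Section~\ref{secmom} gives the required facts on moment matrices and sums of squares. The upper bounds are proved in Section~\ref{secmain}, and Theorem~\ref{thmA}(iii) in Section~\ref{secex}.

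\section{Preliminaries on Multiplier Ideals}\label{secideal}

\subsection{Resolution and vanishing}

Let $S=\oR[x_0,\ldots,x_n]$, graded by degree. We write $\tilde p$ for the homogenization of $p\in\PR$. Let $\hh:=\langle\tilde h_1,\ldots,\tilde h_m\rangle$, with zero set $Z\subseteq\oP^n$. Varieties are schemes over $\oR$, and a subscript $\oC$ denotes base change.

Let $\ell$ be a common multiple of the $\delta_j$, and apply Hironaka's theorem to the ideal generated by the forms $\tilde h_j^{\ell/\delta_j}$. We obtain a composition $\mu:Y\to\oP^n$ of blow-ups with smooth centres over $Z$ such that this ideal pulls back to $\OO_Y(-\ell F)$, where
$$F=\sum_ia_iE_i,\qquad a_i\in\oQ_{>0}.$$
The $E_i$ are smooth prime divisors with simple normal crossings, and their union is $\mu^{-1}(Z)$. Let $H$ be the pull-back of a hyperplane. It is nef and big, and $H-F$ is nef because $\ell(H-F)$ is globally generated.

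We use the Kawamata--Viehweg theorem in the following form \cite[\S9.1]{Laz}. On a smooth complex projective variety, a line bundle has no higher cohomology if it is numerically equivalent to $K+\Delta+A$. Here $K$ is the canonical divisor, $A$ is a nef and big $\oQ$-divisor, and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$.

For rational $c$ and integral $k$, set
$$\LL_c(k):=\OO_Y(K_{Y/\oP^n}-\lfloor cF\rfloor+kH).$$
Choose a general flag of real linear subspaces $\Lambda_0\subset\cdots\subset\Lambda_n=\oP^n$, and let $Y_r:=\mu^{-1}(\Lambda_r)$. By Bertini's theorem, $Y_r$ is smooth, birational to $\Lambda_r$ and transversal to $\sum_iE_i$. By adjunction, $K_{Y_r}$ is the restriction of $K_{Y/\oP^n}-(r+1)H$. Writing $\{\cdot\}$ for the fractional part, we thus have on $Y_r$
$$\LL_c(k)\equiv K_{Y_r}+\{cF\}+c(H-F)+(k+r+1-c)H.$$
Therefore
\begin{equation}\label{van}
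H^i(Y_r,\LL_c(k))=0\qquad(i>0,\ \ 0\le c<k+r+1).
\end{equation}
Put $V^r_c(k):=H^0(Y_r,\LL_c(k))$ and $V_c(k):=V^n_c(k)$.

For $c\ge0$, the multiplier ideal $\JJ_c:=\mu_*\LL_c(0)$ is an ideal sheaf on $\oP^n$ that is trivial outside $Z$. Thus $V_c:=\bigoplus_kV_c(k)$ is a homogeneous ideal of $S$. It decreases with $c$, and $V_0=S$. Since (\ref{van}) holds for all large $k$, the higher direct images of $\LL_c(0)$ vanish \cite[Lemma~4.3.10]{Laz}. Hence
\begin{equation}\label{nadel}
H^i(\oP^n,\JJ_c(k))=0\qquad(i>0,\ \ 0\le c<k+n+1).
\end{equation}
Fix an integer $N\ge1$ with $N\ge a_i$ for all $i$. Then $\lfloor cF\rfloor-\lfloor(c-\frac1N)F\rfloor\le\sum_iE_i$. If $\mathcal I_Z$ is the radical ideal sheaf of $Z$, it follows that
\begin{equation}\label{jump}
\mathcal I_Z\cdot\JJ_{c-1/N}\subseteq\JJ_c\qquad(c\ge1/N).
\end{equation}

\subsection{Division and generation}

The divisor of $\tilde h_j$ on $Y$ is at least $\lceil\delta_jF\rceil$. So multiplication by $\tilde h_j$ maps $\LL_{c-\delta_j}(k-\delta_j)$ to $\LL_c(k)$.

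\begin{lemma}\label{lemdiv}
Let $1\le r\le n$, $c\ge\sigma_r$ and $k+r+1>\max(c,\sigma_{r+1})$. Then
$$V^r_c(k)=\sum_j\tilde h_jV^r_{c-\delta_j}(k-\delta_j).$$
In particular, $V_\sigma(k)\subseteq\hh$ for $k\ge2\rho+1$.
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\ldots,m\}$, put $\delta_T:=\sum_{j\in T}\delta_j$. Consider the Koszul complex of $\tilde h_1,\ldots,\tilde h_m$ with terms
$$\mathcal K_b:=\bigoplus_{|T|=b}\LL_{c-\delta_T}(k-\delta_T).$$
Near any point of $Y$, some $\tilde h_j$ has divisor exactly $\delta_jF$. There all the multiplication maps by this $\tilde h_j$ are isomorphisms. So the complex is exact, and so is its restriction to $Y_r$. To see that $H^0(Y_r,\mathcal K_1)\to H^0(Y_r,\mathcal K_0)$ is onto, it therefore suffices to show that $H^i(Y_r,\mathcal K_{i+1})=0$ for $1\le i\le r$.

The summands with $\delta_T\le c$ are covered by (\ref{van}). If $\delta_T>c\ge\sigma_r$, then $|T|=r+1$ and $i=r$. By Serre duality, the group in question is dual to the space of sections on $Y_r$ of
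$$\lfloor(c-\delta_T)F\rfloor-(k+r+1-\delta_T)H.$$
This space is zero, since $c-\delta_T<0$ and $k+r+1>\sigma_{r+1}\ge\delta_T$.

For the last assertion take $r=n$, and note that $\sigma_{n+1}\le\sigma+\delta_1\le2\rho+n+1$.
\end{proof}

\begin{proposition}\label{propgen}
For $0\le c<\sigma$ and $k\ge\rho$,
\begin{equation}\label{gen}
V_c(k+1)=S_1V_c(k)+\sum_{j:\ \delta_j\le c}\tilde h_jV_{c-\delta_j}(k+1-\delta_j).
\end{equation}
\end{proposition}

\begin{proof}
Choose $1\le b\le\min(m,n)$ with $\sigma_{b-1}\le c<\sigma_b$. Then $k+b\ge\sigma_b$. We prove (\ref{gen}) for the spaces $V^r$, by induction on $r=b-1,\ldots,n$. The case $r=b-1$ is Lemma~\ref{lemdiv} if $b\ge2$. It is trivial if $b=1$, since $Y_0$ is a point.

Let $r\ge b$, so that $c<k+r$. By (\ref{van}), the bundles $\LL_c(k-1)$ and $\LL_{c-\delta_j}(k-\delta_j)$ with $\delta_j\le c$ have no $H^1$ on $Y_r$. Hence the restriction maps
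$$V^r_c(k)\to V^{r-1}_c(k),\qquad V^r_{c-\delta_j}(k+1-\delta_j)\to V^{r-1}_{c-\delta_j}(k+1-\delta_j)$$
are onto. By induction, any $q\in V^r_c(k+1)$ therefore agrees on $Y_{r-1}$ with an element of the right-hand side of (\ref{gen}). The difference is a linear form times an element of $V^r_c(k)$.
\end{proof}

\section{Preliminaries on Moment Matrices and Squares}\label{secmom}

\subsection{Enlarging the kernel at a fixed order}

Fix $y\in K_t$ and $0\ne p\in\PR$ with $k:=t-1-\deg p\ge0$. We apply $L_y$ to forms by setting $x_0=1$. Call a homogeneous ideal $U=\bigoplus_iU(i)\subseteq S$ {\em null} if
$$L_y(pq)=0\quad\text{for all }q\in U(k+t).$$
These products have degree at most $2t-1$. As $2d_j\le\delta_j+1$, the ideal $\hh$ is null. If $k\ge\rho$, then $k+t\ge2\rho+1$, so $V_\sigma$ is null by Lemma~\ref{lemdiv}. The conclusion of Theorem~\ref{thmB} says that $S$ is null.

\begin{lemma}\label{lemstep}
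Let $U$ be null, and let $U'$ be a homogeneous ideal such that
\begin{description}
\item[(a)] $U'(k+t)\subseteq S_tU'(k)+\hh$;
\item[(b)] $U'(k)$ is spanned by forms $q$ for which there are finitely many $q_i\in S_k$ with $x_0\tilde p\,(q^2+\sum_iq_i^2)\in U$.
\end{description}
Then $U'$ is null.
\end{lemma}

\begin{proof}
The element of $U$ in (b) has degree $1+\deg p+2k=k+t$. Hence $L_y((pq)^2)+\sum_iL_y((pq_i)^2)=0$. Since $M_t(y)\succeq0$, this forces $pq\in\Ker M_t(y)$, that is, $L_y(pq\PR_t)=0$. Now apply (a).
\end{proof}

\subsection{Curves without real points}

\begin{lemma}\label{lemcurve}
Let $C$ be a smooth, projective, geometrically connected real curve of genus $g$ without real points. Let $\NN$ be a line bundle on $C$ of degree at least $4g+1$. Then $H^0(C,\NN)$ is spanned by sections $q$ that satisfy $q^2+q_1^2+q_2^2+q_3^2=0$ for some $q_i\in H^0(C,\NN)$.
\end{lemma}

\begin{proof}
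By Witt's theorem \cite{Wi}, $-1$ is a sum of two squares in $\oR(C)$. So $C$ maps to the conic without real points. That conic is $\oP^1_\oC$ with the involution $(z:w)\mapsto(-\bar w:\bar z)$. Pulling back $\OO(1)$ gives a line bundle $\xi$ on $C_\oC$ that is {\em quaternionic}: conjugation lifts to an antilinear map $\jmath$ of $\xi$ with $\jmath^2=-1$.

Twisting by conjugation invariant divisors preserves this property, and changes the degree by any even number. We may thus assume that $\deg\xi\in\{g,g+1\}$. By Riemann--Roch, $\xi$ has a section $a\ne0$. The common zero divisor of $a$ and $\jmath a$ is invariant. After removing it, $a$ and $\jmath a$ have no common zero, and $\deg\xi\le g+1$.

Let $\eta:=\NN_\oC\otimes\xi^{-1}$, which is again quaternionic. The pair $(a,\jmath a)$ gives an exact sequence
$$0\to\NN_\oC\otimes\xi^{-2}\to\eta\oplus\eta\to\NN_\oC\to0.$$
The first bundle has degree at least $2g-1$, so it has no $H^1$. Hence $H^0(C,\NN)$ is spanned by the real parts of the products $u=a'b$ with $a'\in H^0(\xi)$ and $b\in H^0(\eta)$. Put $v:=a'\,\jmath b$. Then $\bar u=\jmath a'\,\jmath b$ and $\bar v=-(\jmath a')\,b$, so $u\bar u+v\bar v=0$. This is the required relation between the real and imaginary parts of $u$ and $v$.
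\end{proof}

\section{Bounding the order of the moment relaxation}\label{secmain}

\subsection{The radical $\sqrt I$}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Here $k\ge\rho$, so $V_\sigma$ is null. Suppose that $V_c$ is null, with $1/N\le c\le\sigma$, and apply Lemma~\ref{lemstep} to $U=V_c$ and $U'=V_{c-1/N}$. Condition (a) follows from Proposition~\ref{propgen}. Condition (b) follows from (\ref{jump}), because $x_0\tilde p$ vanishes on $Z$. After $N\sigma$ steps we find that $V_0=S$ is null.
\end{proof}

\begin{remark}
Let $g_1,\ldots,g_l$ be any system with the same complex zeros as $I$, and let $t\ge\max_i\deg g_i+\rho+1$. By Theorem~\ref{thmB}(i), every $y\in K_t$ truncates to a feasible point of the relaxation of order $t-1$ for $g_1,\ldots,g_l$. In every dimension, therefore, an order bound for one system transfers to all systems with the same complex zeros.
\end{remark}

\subsection{Finite complex varieties}

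Assume in this subsection that $\VC(I)$ is finite. Then $Z$ is the disjoint union of a finite set and a closed subset of the hyperplane $x_0=0$. Every coherent sheaf supported on $Z$ splits accordingly into two direct summands.

Let $J\subseteq\PR$ be the ideal defined by $\JJ_\sigma$ on the chart $x_0=1$, so that $\VC(J)\subseteq\VC(I)$. By Lemma~\ref{lemdiv}, $J\subseteq I$. The algebra $\PR/J$ is a direct summand of $H^0((\OO/\JJ_\sigma)(\rho))$, and $H^1(\JJ_\sigma(\rho))=0$ by (\ref{nadel}). Hence
\begin{equation}\label{interp}
\PR=\PR_\rho+J.
\end{equation}
In particular, every function on $\VC(I)$ is interpolated by a polynomial of degree at most $\rho$.

Theorem~\ref{thmB}(i) would now give an order close to $2\rho$. To reach $\rho+1$, we let the ideals of the chain vary only at infinity. Set
$$U_c(k):=\{q\in V_c(k)\mid q(1,x)\in J\}.$$

\begin{lemma}\label{lemU}
For $0\le c<\sigma$ and $k\ge\rho$, we have $U_c(k+1)\subseteq S_1U_c(k)+\hh+V_\sigma(k+1)$.
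\end{lemma}

\begin{proof}
Let $q\in U_c(k+1)$, and write $q=\sum_ix_iq_i+\sum_j\tilde h_ju_j$ as in (\ref{gen}). The sheaf $\JJ_c/\JJ_\sigma$ is supported on $Z$, and $H^1(\JJ_\sigma(k))=0$. So we can write $q_i=q_i'+q_i''$ in $V_c(k)$, where $q_i'$ lies in $\JJ_\sigma$ on the affine chart and $q_i''$ lies in $\JJ_\sigma$ near $x_0=0$. In the same way, split $u_j=u_j'+u_j''$ with respect to $\JJ_{\sigma-\delta_j}$, using $H^1(\JJ_{\sigma-\delta_j}(k+1-\delta_j))=0$. Then
$$q-\sum_ix_iq_i'-\sum_j\tilde h_ju_j'=\sum_ix_iq_i''+\sum_j\tilde h_ju_j''.$$
The left-hand side lies in $\JJ_\sigma$ on the affine chart, and the right-hand side does so near $x_0=0$. Thus this form belongs to $V_\sigma(k+1)$. Since $q_i'\in U_c(k)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
Take $p=1$ and $k=t-1\ge\rho$. The ideal $U_\sigma=V_\sigma$ is null. Apply Lemma~\ref{lemstep} to $U_c$ and $U_{c-1/N}$, for $c=\sigma,\sigma-\frac1N,\ldots,\frac1N$. Condition (a) follows by iterating Lemma~\ref{lemU}, since $V_\sigma(k+t)\subseteq\hh$. Condition (b) follows from $x_0U_{c-1/N}\subseteq U_c$. This inclusion is trivial on the affine chart, and near $x_0=0$ it follows from (\ref{jump}).

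Hence $U_0$ is null, which means that $L_y$ vanishes on $J\cap\PR_{2t-1}$. By (\ref{interp}), there is a linear form $\lambda$ on $\PR$ that vanishes on $J$ and agrees with $L_y$ on $\PR_{2t-1}$. Again by (\ref{interp}), $\lambda$ is nonnegative on all squares. Its moment matrix is thus positive semidefinite of finite rank. By the theorem of Curto and Fialkow (\cite{CF}; see \cite[Thm.~3.3]{LLR}), $\lambda$ is integration against a finitely supported positive measure on $\oR^n$. The support lies in $\VR(J)=\VR(I)$, and the mass is $y_0=1$.
\end{proof}

The case of even degrees requires one more lemma.

\begin{lemma}\label{lemextremal}
Suppose that some function on $\VR(I)$ is not interpolated in degree at most $\rho-1$. Then the leading forms of those $h_j$ with $\delta_j\ge\delta_n$ generate all forms of degree $\rho+1$ in $x_1,\ldots,x_n$.
\end{lemma}

\begin{proof}
Some nonzero combination $\lambda$ of evaluations at points of $\VR(I)$ vanishes on $\PR_{\rho-1}$. Since $\VC(I)$ is finite and nonempty, $m\ge n$. For general real $\gamma_{ji}$, the polynomials $g_j=h_j+\sum_{i>j}\gamma_{ji}h_i$ $(j\le n)$ have finitely many common complex zeros. Indeed, each $g_j$ lowers the dimension of the zero set outside $\VC(I)$. Let $\bar g_j$ be the part of $g_j$ of degree $\delta_j$. It is a combination of leading forms of generators of degree $\delta_j$.

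Write $g_j(x)-g_j(x')=\sum_ib_{ij}(x,x')(x_i-x_i')$ with $\deg b_{ij}\le\delta_j-1$, and let $B:=\det(b_{ij})$. Contraction with the Bezoutian $B$ is an isomorphism from the dual of $\PR/\langle g_1,\ldots,g_n\rangle$ onto this algebra \cite{SS}. Since $\deg B\le\rho$, the image of $\lambda$ is the constant $\lambda(D)$, where $D$ is the part of $B(x,0)$ of degree $\rho$. So $\lambda(D)\ne0$. Hence $D\notin\langle\bar g_1,\ldots,\bar g_n\rangle$, for otherwise $D\in I+\PR_{\rho-1}$.

Now $D=\det(\bar b_{ij})$ for forms $\bar b_{ij}$ with $\bar g_j=\sum_i\bar b_{ij}x_i$. Thus, in the local ring of $\PR/\langle\bar g_1,\ldots,\bar g_n\rangle$ at the origin, the zeroth Fitting ideal of the maximal ideal is nonzero. By Wiebe's theorem \cite[Thm.~2.3.16]{BH}, a Noetherian local ring with this property is a complete intersection of dimension zero. So $\bar g_1,\ldots,\bar g_n$ is a regular sequence, and it generates all forms of degree $\rho+1$.
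\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(ii)]
The hypotheses give $\rho\ge\delta_1$. Hence $2d\le\rho+1$, and $2d\le\rho$ if $\delta_1$ is even.

If $t\ge\rho+2$, then by (i) $M_{\rho+1}(y)$ is the moment matrix of a measure on $\VR(I)$. By (\ref{interp}), its rank and that of $M_\rho(y)$ both equal the number of atoms. So (\ref{flat}) holds with $s=\rho+1$.

Let $t=\rho+1$, with $\delta_1,\ldots,\delta_n$ even. If all functions on $\VR(I)$ are interpolated in degree at most $\rho-1$, the same argument gives (\ref{flat}) with $s=\rho$. Otherwise Lemma~\ref{lemextremal} applies. Every monomial of degree $t$ is then a polynomial of lower degree plus a sum of products $u_jh_j$, with $\delta_j$ even and $\deg(u_jh_j)\le t$. Since $2d_j=\delta_j$, these products lie in $\Ker M_t(y)$. So (\ref{flat}) holds with $s=t$.
\end{proof}

\begin{remark}
The other two algorithms of \cite{LLR} are covered as well.

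With inequality constraints, let $d$ be the largest half-degree, rounded up, of all the constraints, and compute $\rho$ from the equations alone. For $s=\rho+d$ and $t\ge s+1$, Theorem~\ref{thmA}(i) and (\ref{interp}) give $\rank M_s(y)=\rank M_{s-d}(y)$. This is the stopping condition of \cite[Prop.~4.5]{LLR}.

For an ideal of $\oC[x]$ with a finite nonempty variety $V$, the full complex relaxation is the real relaxation of the polynomials ${\rm Re}\,h_j,{\rm Im}\,h_j$ in $2n$ variables \cite[\S3.2]{LLR}. This system has complex variety isomorphic to $V\times\bar V$, and $2\rho$ takes the place of $\rho$. At order $2\rho+2$, the moment matrix of order $2\rho+1$ therefore comes from a measure on $V$. Restricting (\ref{interp}) to a slice $V\times\{\bar v\}$ shows that $\oC[x]_{2\rho}$ interpolates all functions on $V$. So, if $\delta_1\ge2$, the stopping condition of \cite[Prop.~4.11]{LLR} holds with $s=2\rho+1$.
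\end{remark}

\subsection{Complex curves}\label{seccurves}

Now let $I$ be arbitrary. We refine the chain so that each step involves a single divisor $E_i$.

Since $\mu$ is a composition of blow-ups, there is a $\oQ$-divisor $G=\sum_ig_iE_i$ with all $g_i>0$ and $H-G$ ample. Fix a rational $0<\varepsilon<1/\sigma$, and put $F':=F+\varepsilon G$. After a small general perturbation of $G$, the divisor $\lfloor cF'\rfloor$ increases by only one $E_i$ at a time as $c$ runs from $0$ to $\sigma$. The distinct divisors $\lfloor cF'\rfloor$ give a finite decreasing chain of ideal sheaves
\begin{equation}\label{chain}
\mu_*\OO_Y(K_{Y/\oP^n}-\lfloor cF'\rfloor)\qquad(0\le c\le\sigma).
\end{equation}
It starts with $\OO$ and ends inside $\JJ_\sigma$. For $k\ge\sigma-n$, the divisor
\begin{equation}\label{ample}
(k+n+1)H-cF'=c(H-F)+c\varepsilon(H-G)+(k+n+1-c-c\varepsilon)H
\end{equation}
is nef and big, and it is ample if $c>0$. As in Section~\ref{secideal}, the higher direct images vanish, and each member $\JJ$ of (\ref{chain}) satisfies $H^i(\JJ(k))=0$ for $i>0$ and $k\ge\sigma-n$. So $\JJ$ is $\sigma$-regular. By Mumford's theorem \cite[\S1.8]{Laz}, for $k\ge\sigma$ the sheaf $\JJ(k)$ is globally generated, and
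\begin{equation}\label{mum}
H^0(\JJ(k+1))=S_1H^0(\JJ(k)).
\end{equation}

Consider one step $\JJ\subseteq\JJ'$ of the chain, at which the divisor $E$ is added. Let $W:=\mu(E)\subseteq Z$, with its reduced structure. Since the higher direct images vanish,
$$\GG:=\JJ'/\JJ=\mu_*\BB,\qquad \BB:=\OO_Y(K_{Y/\oP^n}-\lfloor cF'\rfloor+E)|_E,$$
where $c$ is the value at which the step occurs. As $E$ is smooth, the map $E\to W$ factors through the normalization $C$ of $W$. Thus $\GG$ is a torsion-free $\OO_W$-module, and it is the direct image of a torsion-free sheaf $\NN$ on $C$.

\begin{lemma}\label{lemcentre}
Suppose that $\dim W\le1$, that $C$ has no real point, and that $k\ge2\rho+1$. Then $H^0(\JJ'(k))$ is spanned by forms $q$ such that $q^2+\sum_iq_i^2\in H^0(\JJ(2k))$ for some $q_i\in S_k$.
\end{lemma}

\begin{proof}
If $\GG=0$, or if $\JJ'$ vanishes on $W$, then $\JJ'^2\subseteq\JJ$ and there is nothing to prove. Otherwise, at the generic point of $W$, the ideal $\JJ'$ is trivial and $\JJ$ is the ideal of $W$. Restriction to $W$ then defines a map $\GG\to\OO_W$. It is injective because $\GG$ is torsion-free, and it identifies $\NN$ with an invertible ideal on $C$. Moreover, $H^0(\JJ'(k))\to H^0(C,\NN(k))$ is onto, with kernel $H^0(\JJ(k))$. It therefore suffices to show that $H^0(C,\NN(k))$ is spanned by sections that occur in vanishing sums of squares.

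If $C$ is not geometrically connected, in particular if it is a point, then $\sqrt{-1}$ is a regular function on $C$. In this case we use $q^2+(\sqrt{-1}\,q)^2=0$.

Otherwise $C$ is a geometrically connected curve, of genus $g$ say. By adjunction,
$$\BB(\rho)\equiv K_E+\{cF'\}|_E+((\rho+n+1)H-cF')|_E.$$
Here $E$ does not occur in $\{cF'\}$, and the last term is ample by (\ref{ample}). So $\BB(\rho)$ has no $H^1$ on $E_\oC$, even after a numerically trivial twist. By the Leray spectral sequence, $H^1(C_\oC,\NN(\rho)\otimes P)=0$ for every line bundle $P$ of degree $0$. In each degree at most $2g-2$, some line bundle has $H^1\ne0$. Hence $\deg\NN(\rho)\ge2g-1$. All closed points of $C$ have degree two, so in fact $\deg\NN(\rho)\ge2g$.

Since $\deg\NN\le0$, we also get $\deg\OO_C(\rho)\ge2g$. Therefore $\deg\NN(k)\ge4g+1$, and Lemma~\ref{lemcurve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
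Here $k\ge2\sigma-1\ge\max(\sigma,2\rho+1)$. Consider the homogeneous ideals of sections of the sheaves (\ref{chain}). The smallest one is contained in $V_\sigma$, so it is null. We apply Lemma~\ref{lemstep} to each step $\JJ\subseteq\JJ'$. Condition (a) follows from (\ref{mum}).

If $x_0\tilde p$ vanishes on $W$, it annihilates $\GG$, which gives (b). Otherwise $\dim W\le1$ by hypothesis. Moreover, $x_0\tilde p$ vanishes at all real points of $W$, so these are not Zariski dense in $W$. Hence the smooth variety $C$ has no real point, and Lemma~\ref{lemcentre} gives (b). It follows that $S$ is null.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The last assertion is Theorem~\ref{thmB}(ii) with $p=1$. For the first, we begin by showing that every function on $\VR(I)$ is interpolated in degree at most $\sigma$.

Let $v\in\VR(I)$. By Lemma~\ref{lemdiv}, the smallest member of (\ref{chain}) vanishes at $v$. So there is a step $\JJ\subseteq\JJ'$ at which $\JJ$ vanishes at $v$ and $\JJ'$ does not. Then $v\in W$ and $\dim W\le1$. The stalk $\GG_v$ is nonzero, cyclic and torsion-free, hence isomorphic to $\OO_{W,v}$. It is also a module over the normalization of this ring, so $W$ is normal at $v$. If $W$ were a curve, it would have the smooth real point $v$, and $\VR(I)$ would be infinite. Thus $W=\{v\}$.

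Distinct real points therefore belong to distinct steps. Since $\JJ'(\sigma)$ is globally generated, some form of degree $\sigma$ is nonzero at $v$ and vanishes at the points belonging to earlier steps. The resulting evaluation matrix is triangular and nonsingular, which proves the claim.

Consequently, $\PR_{\sigma+1}=\PR_\sigma+(I(\VR(I))\cap\PR_{\sigma+1})$. For $t\ge3\sigma+1$, the second summand lies in $\Ker M_t(y)$ by Theorem~\ref{thmB}(ii). This gives (\ref{flat}) with $s=\sigma+1$.
\end{proof}

\begin{remark}
Theorem~\ref{thmB}(ii) does not require $\VR(I)$ to be finite. Suppose that real points are Zariski dense in every component of $\VC(I)$ of dimension at least two. This always holds for $n\le2$. A maximum rank $y\in K_t$ satisfies $\Ker M_t(y)\subseteq I(\VR(I))$ by \cite[Lemma~3.1]{LLR}. Hence
$$\Ker M_s(y)=I(\VR(I))\cap\PR_s\qquad\text{for all }s\le t-2\sigma.$$
\end{remark}

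\section{Extremal Examples}\label{secex}

The following systems prove Theorem~\ref{thmA}(iii).

\begin{example}
Let $m=n$ and $h_j=\prod_{i=1}^{\delta_j}(x_j-i)$. Then $I$ is the vanishing ideal of a real grid. The monomials $x^\alpha$ with $\alpha_j<\delta_j$ for all $j$ form a basis of $\PR/I$, and reduction to this basis does not raise degrees. The basis has elements in every degree from $0$ to $\rho$.

Let $y\in K_t$ have maximum rank. By \cite[Lemma~3.1]{LLR}, $\Ker M_t(y)$ is contained in $I$, and in $\Ker M_t(y')$ for every $y'\in K_t$. If (\ref{flat}) holds, then
$$\PR_s=\PR_{s-1}+\Ker M_s(y)\subseteq\PR_{s-1}+I.$$
This forces $t\ge s\ge\rho+1$.

Suppose now that some $\delta_j$ is odd and that (\ref{flat}) holds with $s=t$. Then $x_j^t-q\in\Ker M_t(y)$ for some $q\in\PR_{t-1}$. Obtain $y'$ from $y$ by adding $1$ to the moment of $x_j^{2t}$. This monomial occurs in none of the linear constraints defining $K_t$, and $M_t(y')$ differs from $M_t(y)$ in one diagonal entry. So $y'\in K_t$. But $L_{y'}((x_j^t-q)^2)=1$, a contradiction. Hence $t\ge s+1\ge\rho+2$ in this case.
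\end{example}

\section{Concluding Remarks}\label{secconc}

For ideals with finitely many complex zeros, the worst case of the moment matrix method is a grid. Multiple roots and zeros at infinity do not increase the worst-case order. When all degrees are at least two we have $\sigma\le2\rho$, so allowing complex curves changes it by at most a constant factor.

One would like a bound polynomial in $n$ and $\delta_1$ for every ideal with finite real variety. We have not proved this. Our argument lacks an analogue of Lemma~\ref{lemcurve} in higher dimension. Such a bound would also give polynomial degree bounds in Hilbert's 17th problem. Indeed, let $f>0$ on $\oR^n$, and suppose that $K_t$ is empty for the single equation $z^2+f=0$. By convex separation, a nontrivial sum of squares of degree at most $2t$ vanishes modulo $z^2+f$. Reducing it gives $f\sum_ib_i^2=\sum_ia_i^2$, with the $b_i$ not all zero and all degrees $O(t\deg f)$.

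Finally, our results concern exact solutions of the semidefinite programs. In Example~\ref{exMP} the relaxation is infeasible at orders where no dual certificate exists. The precision that a numerical solver needs at these orders is a separate question.

\end{document}
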